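\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\x}{\vec{x}}
\newcommand{\xp}{\vec{x}^{\,\prime}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{result}{Result}

\begin{document}

\title{Resolution, relevance, and mapping entropy: a sharp trade-off and a near-optimal selection of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced description of a complex system trades detail for simplicity. Resolution, relevance, and mapping entropy quantify the terms of this exchange, but the known relation among them does not say how much information must be lost at a given resolution, nor how to find the degrees of freedom that lose the least. Here, we address both questions. We prove an inequality among the three quantities that holds for every dataset and every coarse-graining, and that is sharp, in the limit of large frequencies, at every value of resolution and mapping entropy. We then give a polynomial-time algorithm that, for a dataset with $\Omega$ distinct discrete configurations, retains at most $\lceil 2(1+1/\epsilon)N\ln\Omega\rceil$ degrees of freedom and has a mapping entropy at most $1+\epsilon$ times that of the best selection of $N$. This overhead is close to the least possible: the factor $2\ln\Omega$ cannot be brought below $(1-o(1))\ln\Omega$ unless $\mathrm{P}=\mathrm{NP}$ and, under the small-set expansion hypothesis, the power of $1/\epsilon$ that multiplies it cannot be lowered.
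\end{abstract}

\maketitle

\section{Introduction}

The state of a complex system is specified by many more variables than can be inspected at once. To understand it one has to discard most of them, and the outcome depends on both how many and which ones are kept. Since the variables act collectively, their importance cannot in general be assessed one at a time.

Coarse-graining (CG) supplies a criterion for this choice in the mapping entropy \cite{shell,rudzinski,foley,giulini}, which measures the error made in reconstructing the high-resolution probability distribution from a reduced one. It has been used to analyse proteins \cite{giulini,meleprot}, models of neural activity \cite{aldrigo}, and the hidden layers of artificial networks \cite{melenn}. Its minimisation is carried out by enumeration when the system is small and by simulated annealing otherwise \cite{melenn}; the first has an exponential cost, and the second comes with no guarantee in polynomial time.

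A second line of work describes a sample through its resolution and relevance \cite{marsili,cubero,review}. The point at which the curve of these two entropies has slope $-1$ marks a preferred level of detail, a prescription that was recently tested against known generative distributions \cite{bliss}.

Holtzman, Giulini, and Potestio \cite{holtzman} brought the two approaches together. They wrote the mapping entropy as a difference of resolutions plus a degeneracy term, showed that it vanishes for sufficient representations, and proposed to use the three measures jointly to select degrees of freedom. The degeneracy term depends on the details of the mapping, however, and the relevance does not enter their identity. Away from the lossless case, the trade-off and the optimal selections were therefore studied numerically.

Related problems have been considered in other fields. In data compression, the loss caused by assigning a common probability to several symbols has been bounded in terms of the number of groups or quantisation levels \cite{ryabko,adler}. In feature selection, finding the fewest variables that determine a label \emph{exactly} is known to be a set cover problem \cite{almuallim,boros}. The latter corresponds to zero mapping entropy, and does not cover mappings that lose information.

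In this work we treat an arbitrary amount of loss. We bound the mapping entropy in terms of resolution and relevance, show that the bound is sharp, and determine the optimal trade-off of each dataset up to a universal constant. We then give what is, to our knowledge, the first polynomial-time method with an approximation guarantee for the minimisation of the mapping entropy, together with nearly matching hardness results.

Section \ref{sec:background} fixes the notation and casts the mapping entropy in variational form. The results are stated and discussed in Sec.~\ref{sec:results}, and their scope is summarised in Sec.~\ref{sec:conclusions}. The proofs are collected in the Appendix.

\section{Theoretical background}\label{sec:background}

\subsection{The resolution-relevance framework}

A dataset is a list of $L$ configurations $\x=(\sigma_1,\dots,\sigma_n)$ of $n$ discrete degrees of freedom, or sites. Let $\Omega\geq2$ be the number of distinct configurations in the list, $k_{\x}$ the frequency of $\x$, and $p(\x)=k_{\x}/L$. Averages over $p$ are written $\av{\cdot}$, and entropies are measured in nats. If $m_k$ configurations have frequency $k$, the frequency of a random data point has distribution $P(k)=km_k/L$. The resolution and the relevance of the high-resolution description are
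\begin{equation}
H[\x]=\ln L-\av{\ln k},\qquad H[k]=-\sum_kP(k)\ln P(k).
\end{equation}
The symbol $H[k]$ will always refer to this reference description. We note that $\av{1/k}=\Omega/L$, and we define
\begin{equation}\label{eq:Lambda}
\Lambda=H[\x]+H[k]-\ln L=H[k]-\av{\ln k}.
\end{equation}
This is a discrete analogue of the differential entropy of the energy $-\ln p(\x)$, whose distribution is central to Refs.~\cite{cubero,review}. Along a smooth resolution-relevance curve, an interior maximum of $\Lambda$ is a point of slope $\mu=-1$.

\subsection{Mapping entropy}

A coarse-graining assigns a label $s(\x)$ to each configuration. Let $p(s)$ be the probability of a label, $H[s]$ the resolution of the labelling, and $\Omega_1(s)$ the number of observed configurations with label $s$. The mapping entropy, and the relation found in Ref.~\cite{holtzman}, read
\begin{eqnarray}
S_{map}&=&\sum_{\x}p(\x)\ln\frac{p(\x)\,\Omega_1(s(\x))}{p(s(\x))}\nonumber\\
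&=&-H[\x]+H[s]+\sum_sp(s)\ln\Omega_1(s).\label{eq:old}
\end{eqnarray}
Counting only the observed configurations is the convention of the main text of that work. Including the unobserved ones can only increase $S_{map}$, so lower bounds carry over to that case.

Introduce now the mean frequency $\kappa_s=Lp(s)/\Omega_1(s)$ of the configurations with label $s$, and the Itakura-Saito divergence
\begin{equation}
d(k,\kappa)=\phi\left(\ln\frac{k}{\kappa}\right),\qquad \phi(y)=y+e^{-y}-1\geq0.
\end{equation}
By definition $S_{map}=\av{\ln(k/\kappa_s)}$. The average conditioned on a label satisfies $\av{1/k}_s=1/\kappa_s$, and therefore
\begin{equation}\label{eq:var}
S_{map}=\av{d(k,\kappa_s)}=\sum_sp(s)\min_{\kappa>0}\av{d(k,\kappa)}_s,
\end{equation}
where the last step follows by differentiating in $\kappa$. This is an instance of the centroid property of Bregman divergences \cite{banerjee}.

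Equation \ref{eq:var} shows that refining a labelling never increases $S_{map}$. It also shows that $S_{map}=0$ if and only if the label determines the frequency. The least resolution of a lossless labelling is thus $H[k]$, in agreement with the minimal sufficiency of the frequencies \cite{cubero}.

\section{Results}\label{sec:results}

We proceed in three steps. First, we allow arbitrary labellings and ask how much resolution is needed to keep the mapping entropy below a given value. Second, we turn to decimations, in which the label is a subset of the sites, and give an algorithm to select them. Third, we show that its guarantee leaves little room for improvement.

\subsection{General labellings: the trade-off between resolution and mapping entropy}

For $a>0$ and $D>0$ define
\begin{equation}
Z(a)=\Gamma(a)\,e^a a^{-a},\qquad \mathcal G(D)=\min_{a>0}\left[aD+\ln Z(a)\right].
\end{equation}
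The minimum is attained at the unique solution of $\ln a-\psi(a)=D$, where $\psi$ is the digamma function.

\begin{result}\label{res:law}
For every dataset, every labelling, and every $a>0$,
\begin{equation}\label{eq:law}
a\,S_{map}\geq H[k]-H[s]-\av{\ln\left(1+\frac1a+Z(a)\,k\right)}.
\end{equation}
In particular, for fixed $D>0$ and $\Omega/L\to0$, all labellings with $S_{map}\leq D$ obey
\begin{equation}\label{eq:limit}
H[s]\geq H[\x]+H[k]-\ln L-\mathcal G(D)-o(1).
\end{equation}
Conversely, for every $R\geq0$ and $D>0$ there is a sequence of datasets and decimations with $\Omega/L\to0$, $H[s]\to R$, $S_{map}\to D$, and $\Lambda\to R+\mathcal G(D)$.
\end{result}

The proof is given in Appendix \ref{app:law}. It follows the scheme of Shannon's lower bound in rate-distortion theory \cite{berger}, with an estimate that accounts for the integer nature of the frequencies.

Unlike Eq.~\ref{eq:old}, the bound involves the mapping only through its resolution. The last average in Eq.~\ref{eq:law} vanishes as $a\to\infty$. One thus obtains a strictly positive lower bound on $S_{map}$ whenever $H[s]<H[k]$, which is the exact threshold for lossless labellings at any sample size.

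A closed form follows from the choice $a=1/(2D)$: if $S_{map}\leq D$, then
\begin{equation}\label{eq:closed}
H[s]\geq\Lambda-\frac12-\ln\left[\sqrt{4\pi D}+2D+(1+2D)\frac{\Omega}{L}\right].
\end{equation}
In the regime $(\Omega/L)^2\ll S_{map}\ll1$ this becomes
\begin{equation}
S_{map}\geq\frac{1-o(1)}{4\pi e\,L^2}\;e^{2\left(H[\x]+H[k]-H[s]\right)}.
\end{equation}
Each bit of resolution that is given up multiplies this bound by four.

Result \ref{res:law} is sharp over the class of all datasets. For a specific one, the quantity of interest is the least resolution $R(D)$ among all labellings with $S_{map}\leq D$. To locate it, we group the frequencies in logarithmic bins,
\begin{equation}\label{eq:bins}
\Delta=\max\{\sqrt{8D},D\},\qquad b_1=1,\qquad b_{i+1}=\lfloor e^\Delta b_i\rfloor+1,
\end{equation}
and set $s_\Delta(\x)=i$ when $b_i\leq k_{\x}<b_{i+1}$. With $h_i=\sum_{b_i\leq k<b_{i+1}}1/k$, let
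\begin{equation}\label{eq:K}
\mathcal K_\Delta=\av{\ln\left[k\,h_{s_\Delta}P(k|s_\Delta)\right]}\geq0.
\end{equation}
This is the mean Kullback-Leibler divergence of the frequency distribution inside a bin from Zipf's law, $m_k\propto k^{-2}$.

\begin{result}\label{res:bins}
For every dataset and every $D>0$, the labelling $s_\Delta$ has $S_{map}\leq D$, and
\begin{equation}\label{eq:sandwich}
H[s_\Delta]-2.2\leq R(D)\leq H[s_\Delta]\leq\Lambda-\ln\Delta+\mathcal K_\Delta.
\end{equation}
\end{result}

A binned version of the relevance hence determines the whole optimal trade-off, with an error that depends on neither the data nor $D$ (see Appendix \ref{app:bins}). This is a counterpart, for the mapping entropy, of Ziv's theorem on the near-optimality of uniform quantisers \cite{ziv}.

These bounds also give a meaning to the choice of the reference distribution at $\mu=-1$ made in Ref.~\cite{holtzman}. When $(\Omega/L)^2\ll D\ll1$ and $\mathcal K_\Delta\ll1$, Eqs.~\ref{eq:closed} and \ref{eq:sandwich} yield
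\begin{equation}
\Lambda-\tfrac12\ln(4\pi eD)-o(1)\leq R(D)\leq\Lambda-\tfrac12\ln(8D)+o(1),
\end{equation}
a window of width $\frac12\ln(\pi e/2)<0.73$. Among the references that satisfy these conditions, the one that maximises $H[\x]+H[k]$ is, within this margin, the one that takes the most resolution to reproduce.

\subsection{Decimation mappings: a selection algorithm with a guarantee}

The labelling $s_\Delta$ does not say which constituents of the system matter. For this purpose one retains a set $A$ of sites and takes $s=(\sigma_j)_{j\in A}$. We denote the mapping entropy of this decimation by $S_{map}(A)$, and the optimum by
\begin{equation}
S^*_N=\min_{|A|\leq N}S_{map}(A).
\end{equation}

The difficulty is already visible for two spins whose aligned states have frequency $2$ and whose anti-aligned states have frequency $1$. Neither spin alone lowers the mapping entropy, while the two together bring it to zero. The gain is thus not submodular, and the usual guarantee for adding the best site at each step does not apply.

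\begin{result}\label{res:alg}
Given a dataset, an integer $1\leq N\leq n$, and a rational $\epsilon>0$, a deterministic polynomial-time algorithm finds a set $A$ of sites such that
\begin{equation}\label{eq:guarantee}
S_{map}(A)\leq(1+\epsilon)\,S^*_N,\qquad |A|\leq\left\lceil2\left(1+\frac1\epsilon\right)N\ln\Omega\right\rceil.
\end{equation}
\end{result}

No assumption is made on the data. The number of retained sites does not depend on $n$, and the degree of the polynomial depends on neither $N$ nor $\epsilon$.

The algorithm relaxes Eq.~\ref{eq:var}. Set
\begin{equation}
\xi=\frac{\epsilon}{2\Omega},\qquad \eta=\frac{\epsilon}{1+\epsilon}\left(1-\frac{1}{2\Omega}\right),
\end{equation}
so that $(1+\xi)/(1-\eta)=1+\epsilon$. Let $\kappa^{(1)}<\dots<\kappa^{(I)}$ be the distinct fractions $l/l'$ with $1\leq l'\leq l\leq L$; they include every $k_{\x}$ and every possible $\kappa_s$. Let $\tilde d_{\x}(i)$ be a rational number between $d(k_{\x},\kappa^{(i)})$ and $1+\xi$ times that value.

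Each site is given a weight $y_j\geq0$, which defines a distance between configurations,
\begin{equation}
\varrho(\x,\xp)=\sum_{j:\,\sigma_j\neq\sigma'_j}y_j.
\end{equation}
Each observed configuration is given a distribution over the values $\kappa^{(i)}$, with cumulative function $0=F_{\x}(0)\leq\dots\leq F_{\x}(I)=1$. In the first stage we solve the linear program
\begin{eqnarray}
&&W=\min_{y,F}\ \sum_{\x}p(\x)\sum_{i=1}^I\left[F_{\x}(i)-F_{\x}(i-1)\right]\tilde d_{\x}(i)\label{eq:lp}\\
&&\text{subject to}\quad\sum_jy_j\leq N,\qquad F_{\x}(i)-F_{\xp}(i)\leq\varrho(\x,\xp)\quad\forall\ \x,\xp,i.\nonumber
\end{eqnarray}
The last constraint forces nearby configurations to be reconstructed with similar frequencies.

In the second stage we list all pairs with $\varrho(\x,\xp)>\eta$. Starting from an empty $A$, we add the site on which the largest number of listed pairs differ, delete those pairs, and repeat until none is left.

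The analysis is given in Appendix \ref{app:alg}. Its main step is that all configurations which remain indistinguishable can be assigned one common distribution, at the price of a factor $1/(1-\eta)$ in the cost of each of them. The construction draws on linear relaxations of metric labelling \cite{chekuri}, on the filtering of fractional solutions \cite{lin}, and on greedy covering \cite{lovasz}.

The same procedure selects the \emph{number} of sites. Let $N^*\geq1$ be the least number that achieves a tolerance $D$, and take the least $N$ for which $W\leq(1+\xi)D$. Then $N\leq N^*$, and the output has $S_{map}\leq(1+\epsilon)D$ with at most $\lceil2(1+1/\epsilon)N^*\ln\Omega\rceil$ sites. In addition, $W/(1+\xi)$ is a lower bound on $S^*_N$, against which a mapping found by any other method can be compared.

\subsection{Computational limits: the overhead is nearly optimal}

It is natural to ask whether the additional sites in Eq.~\ref{eq:guarantee} are needed. Part of the answer relies on the small-set expansion hypothesis (SSEH) \cite{rs}, a conjecture of complexity theory that is stated in Appendix \ref{app:hard}.

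\begin{result}\label{res:hard}
Assume $\mathrm{P}\neq\mathrm{NP}$ and fix $0<\delta<1$.

(a) No polynomial-time algorithm always returns at most $(1-\delta)N\ln\Omega$ sites with a mapping entropy within a finite factor of $S^*_N$, even for binary sites.

(b) Assume also the SSEH. For every sufficiently small fixed $\epsilon>0$, no polynomial-time algorithm always returns at most $\epsilon^{-(1-\delta)}N\ln\Omega$ sites with $S_{map}\leq(1+\epsilon)S^*_N$.

Both statements hold for datasets whose frequencies are all $1$ or $2$.
\end{result}

Part (a) transcribes the known link between exact feature selection and set cover \cite{almuallim,boros}. Part (b) concerns lossy mappings and needs a different construction. It shows that the two costs multiply: an overhead of order $\ln\Omega+1/\epsilon$, for example, is excluded.

In summary, under these assumptions the least overhead achievable in polynomial time is $\epsilon^{-1+o(1)}\ln\Omega$ for small $\epsilon$. For large $\epsilon$, the upper and lower bounds differ by a factor that tends to two.

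\section{Conclusions}\label{sec:conclusions}

We have extended the relation between resolution and mapping entropy of Ref.~\cite{holtzman} to a quantitative trade-off that includes the relevance. The relevance fixes the resolution below which information must be lost, and its sum with the reference resolution controls a sharp lower bound on that loss. For the selection of degrees of freedom, we have given an efficient algorithm whose worst-case guarantee is nearly the best possible.

All these statements concern the empirical distribution, and do not estimate its distance from the generative one. Results \ref{res:law} and \ref{res:bins} allow any labelling of a discrete reference, including those obtained by clustering molecular structures. Results \ref{res:alg} and \ref{res:hard} require the label to be the string of retained discrete values, and Eq.~\ref{eq:guarantee} is informative only when its bound on $|A|$ is smaller than $n$. The linear program is large, and its practical performance has not been tested. An extension to labels defined by clustering the retained coordinates, and the determination of the constant in front of $\ln\Omega$, remain open.

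\section{Appendix}

Auxiliary symbols are local to each subsection.

\subsection{Explicit derivation of the relation among resolution, relevance, and mapping entropy}\label{app:law}

\emph{A summation bound.} Write $Z=Z(a)$ and $c=1+1/a$. We first show that, for every $\kappa>0$,
\begin{equation}\label{eq:kraft}
\sum_{k=1}^\infty f_\kappa(k)\leq1,\qquad f_\kappa(t)=\frac{e^{-a\,d(t,\kappa)}}{c+Zt}.
\end{equation}
Since $\ln f_\kappa$ is concave in $\ln t$, the superlevel sets of $f_\kappa$ are intervals. An interval of length $\ell$ contains at most $\ell+1$ integers, so integration over the levels gives
\begin{equation}\label{eq:layer}
\sum_kf_\kappa(k)\leq\int_0^\infty f_\kappa(t)\,dt+\sup f_\kappa.
\end{equation}
Put $u=\kappa/t$, $w=Z\kappa/c$, and $g(u)=u^ae^{a(1-u)}$. Then $f_\kappa=u\,g(u)/[c(u+w)]$. The function $g(u)/(Zu)$ is the density of a gamma variable $U$ with $\E U=1$ and $\E U^2=c$. Changing variable,
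\begin{equation}
\int_0^\infty f_\kappa\,dt=\E\frac{w}{U+w}=1-\E\frac{U}{U+w}\leq1-\frac{1}{c+w},
\end{equation}
where we used the Cauchy-Schwarz inequality $(\E U)^2\leq\E[U/(U+w)]\,\E[U(U+w)]$.

Moreover, $g\leq1$, and $u\,g(u)$ is largest at $u=c$, where it equals $c^{a+1}/e\leq c$. Hence $u\,g(u)(c+w)\leq c(u+w)$, that is, $\sup f_\kappa\leq1/(c+w)$. Inserting the two estimates in Eq.~\ref{eq:layer} proves Eq.~\ref{eq:kraft}.

\emph{The inequality.} Gibbs' inequality, applied within each label, and Eq.~\ref{eq:var} give
\begin{equation}
H[k]-H[s]\leq H[k|s]\leq-\av{\ln f_{\kappa_s}(k)}=aS_{map}+\av{\ln(c+Zk)},
\end{equation}
which is Eq.~\ref{eq:law}. Subtracting $\av{\ln k}$ and using Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Lambda-H[s]\leq aS_{map}+\ln\left(Z+c\,\Omega/L\right).
\end{equation}
Equation \ref{eq:limit} follows by taking the value of $a$ that defines $\mathcal G(D)$.

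\emph{The closed form.} Let $\ell(v)$ be the length of the interval $\{y:\phi(y)\leq v\}$. For $y\leq0$ one has $\phi(y)\geq y^2/2$. For $z\geq0$, the inequality $e^{-z-z^2/2}\geq1-z$ gives $\phi(z+z^2/2)\geq z^2/2$. Thus $\ell(v)\leq2\sqrt{2v}+v$, and
\begin{equation}\label{eq:Z}
Z(a)=\int_{-\infty}^\infty e^{-a\phi(y)}dy=\int_0^\infty ae^{-av}\ell(v)\,dv\leq\sqrt{\frac{2\pi}{a}}+\frac1a.
\end{equation}
Equations \ref{eq:jensen} and \ref{eq:Z} with $a=1/(2D)$ give Eq.~\ref{eq:closed}.

\emph{Sharpness.} Let $a$ solve $\ln a-\psi(a)=D$. The variable $Y=-\ln U$ has density $e^{-a\phi(y)}/Z$ and satisfies $\E Y=D$ and $\E e^{-Y}=1$. Its differential entropy is therefore $aD+\ln Z=\mathcal G(D)$.

Choose probabilities $\pi_1,\dots,\pi_C$ with entropy $R$, a cutoff $T>0$, and a large integer $M>e^{2T}$. For $j=1,\dots,C$ define a distribution on the integers by
\begin{equation}
P(k|j)\propto\frac{e^{-a\phi(y)}}{k},\qquad y=\ln\frac{k}{M^j}\in[-T,T].
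\end{equation}
The supports are finite and disjoint. After an arbitrarily small perturbation the numbers $\pi_jP(k|j)$ are rational, and we can choose $L$ such that all $m_k=L\pi_jP(k|j)/k$ are integers. Take $m_k$ configurations of frequency $k$, each made of two sites that carry $j$ and a serial number, and retain the first site.

Up to the perturbation, $H[s]=R$. Also $\Omega/L\leq e^T/M$. Since $k$ determines $s$,
\begin{equation}
\Lambda-H[s]=-\av{\ln[kP(k|s)]},\qquad S_{map}=\sum_j\pi_j\left[\av{y}_j+\ln\av{e^{-y}}_j\right].
\end{equation}
Consecutive values of $y$ are spaced by $(1+o(1))/k$, so these averages are Riemann sums. As $M\to\infty$ and then $T\to\infty$, the two expressions tend to the differential entropy of $Y$ and to $\E Y+\ln\E e^{-Y}$, namely to $\mathcal G(D)$ and $D$. A diagonal sequence completes the proof of Result \ref{res:law}.

\subsection{Logarithmic binning of the frequencies}\label{app:bins}

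The contribution of a label to $S_{map}$, divided by its probability, is
\begin{equation}
\av{\ln k}_s+\ln\av{1/k}_s=\ln\av{e^{-(\ln k-\av{\ln k}_s)}}_s.
\end{equation}
Within a bin of Eq.~\ref{eq:bins}, $\ln k$ varies by at most $\Delta$. The expression above is then at most $\Delta$, and at most $\Delta^2/8$ by Hoeffding's lemma \cite{hoeffding}. Hence $s_\Delta$ has $S_{map}\leq D$, and $R(D)\leq H[s_\Delta]$.

Next, $h_i\geq\ln(b_{i+1}/b_i)>\Delta$. Expanding Eq.~\ref{eq:K} gives $\mathcal K_\Delta=\av{\ln h_{s_\Delta}}-\Lambda+H[s_\Delta]$, from which the last inequality of Eq.~\ref{eq:sandwich} follows.

Finally, let $s$ be any labelling with $S_{map}\leq D$, and let $v_s(i)$ be the minimum of $d(k,\kappa_s)$ over the integers $k$ of bin $i$. The intervals $[\ln b_i,\ln b_{i+1})$ are disjoint and longer than $\Delta$, so at most $2+\ell(v)/\Delta$ bins have $v_s(i)\leq v$. Integrating against $ae^{-av}$, as in Eq.~\ref{eq:Z}, gives $\sum_ie^{-av_s(i)}\leq2+Z(a)/\Delta$. By Gibbs' inequality and $v_s(s_\Delta)\leq d(k,\kappa_s)$,
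\begin{equation}
H[s_\Delta]-H[s]\leq H[s_\Delta|s]\leq aD+\ln\left(2+\frac{Z(a)}{\Delta}\right).
\end{equation}
For $a=1/(2D)$, Eq.~\ref{eq:Z} gives $Z/\Delta\leq\sqrt{\pi/2}+2$. The right-hand side is then at most $\frac12+\ln(4+\sqrt{\pi/2})<2.2$, which proves Result \ref{res:bins}.

\subsection{Analysis of the selection algorithm}\label{app:alg}

\emph{Running time.} Since $I\leq L^2$, the program in Eq.~\ref{eq:lp} has polynomial size. A ratio $\kappa^{(i)}/k_{\x}$ is either $1$ or differs from $1$ by at least $L^{-2}$, so every nonzero cost is at least a constant times $L^{-4}$. The numbers $\tilde d$ thus need only polynomially many digits, and both stages run in polynomial time.

\emph{Value of the relaxation.} Take an optimal decimation. Let $y$ be the indicator of its sites, and let $F_{\x}$ put all its weight on $\kappa_{s(\x)}$. Two configurations with the same label have the same $F$, and two with different labels have $\varrho\geq1$. This point is feasible, and by Eq.~\ref{eq:var}
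\begin{equation}\label{eq:W}
W\leq(1+\xi)S^*_N.
\end{equation}

\emph{Number of sites.} Suppose that $J>0$ pairs are still listed, and that $J_j$ of them differ on site $j$. Summing their distances gives $\sum_jy_jJ_j>\eta J$, so some site has $J_j>\eta J/N$. After $\lceil2(1+1/\epsilon)N\ln\Omega\rceil$ steps the number of listed pairs is therefore at most
\begin{equation}
\frac{\Omega^2}{2}\exp\left[-2\left(1-\frac{1}{2\Omega}\right)\ln\Omega\right]=\frac{\Omega^{1/\Omega}}{2}<1.
\end{equation}

\emph{Mapping entropy.} Fix a label $s$ of the resulting decimation. Any two of its configurations are at distance at most $\eta$. If $F^-(i)$ is the minimum of $F_{\x}(i)$ over them, each one satisfies $F^-\leq F_{\x}\leq F^-+\eta$. The function
\begin{equation}
G(i)=\min\left\{1,\frac{F^-(i)}{1-\eta}\right\}
\end{equation}
is a cumulative distribution, and for each of these configurations
\begin{equation}\label{eq:tails}
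G\leq\frac{F_{\x}}{1-\eta},\qquad 1-G=\frac{\max\{0,1-\eta-F^-\}}{1-\eta}\leq\frac{1-F_{\x}}{1-\eta}.
\end{equation}

For a given $\x$, write $k_{\x}=\kappa^{(r)}$ and $c_i=d(k_{\x},\kappa^{(i)})$. The sequence $c_i$ decreases to $c_r=0$ and then increases. Its mean under any cumulative distribution $F$ is
\begin{equation}
C_{\x}(F)=\sum_{1\leq i<r}(c_i-c_{i+1})F(i)+\sum_{r\leq i<I}(c_{i+1}-c_i)[1-F(i)].
\end{equation}
All coefficients are non-negative, so Eq.~\ref{eq:tails} implies $C_{\x}(G)\leq C_{\x}(F_{\x})/(1-\eta)$.

The minimum over $\kappa$ in Eq.~\ref{eq:var} is at most the mean over $\kappa$ drawn from $G$. Summing over the labels and using $d\leq\tilde d$ and Eq.~\ref{eq:W},
\begin{equation}
S_{map}(A)\leq\frac{\sum_{\x}p(\x)\,C_{\x}(F_{\x})}{1-\eta}\leq\frac{W}{1-\eta}\leq(1+\epsilon)S^*_N.
\end{equation}
This proves Result \ref{res:alg}.

\subsection{Hardness of the selection problem}\label{app:hard}

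\emph{Results from the literature.} A set cover instance is a family of subsets whose union is a universe of $u$ elements. We use three statements.

(i) For every $\alpha>0$ it is NP-hard to approximate the smallest cover within a factor $(1-\alpha)\ln u$ \cite{dinur}.

(ii) There are a constant $c_0>0$ and a polynomial reduction from a Boolean formula to a set cover instance and an integer $1\leq\tau\leq u$ with the following property \cite{raz,dinur}. If the formula is satisfiable, $\tau$ sets suffice to cover; otherwise more than $c_0\tau\ln u$ are needed. By padding the formula, $u$ can be made larger than any given polynomial in its original length.

(iii) The SSEH \cite{rs} is equivalent to the following statement \cite{rst}, quoted in the form of Ref.~\cite{apw}. In a regular graph, let $\nu(T)$ be the fraction of vertices in a set $T$, and $Q(T)$ the probability that both ends of a random edge lie in $T$. For every integer $q>0$ and all $\beta,\gamma>0$, it is NP-hard to distinguish two cases. In the positive case, the vertices split into $q$ equal parts, each with $Q\geq(1-2\beta)/q$. In the negative case, every set obeys $Q(T)\leq\mathcal N_{1-\beta/2}(\nu(T))+\gamma$. Here $\mathcal N_\rho(\nu)$ is the probability that two standard Gaussian variables with correlation $\rho$ both lie below their $\nu$-quantile.

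Gaussian hypercontractivity gives $\mathcal N_\rho(\nu)\leq\nu^{2/(1+\rho)}$ \cite{odonnell}. We take $\beta=1/4$. A satisfiable formula then yields a graph with a set $T_0$ such that $\nu(T_0)=1/q$ and $Q(T_0)\geq1/(2q)$, while an unsatisfiable one yields a graph with
\begin{equation}\label{eq:no}
Q(T)\leq\nu(T)^{16/15}+\gamma\qquad\forall\ T.
\end{equation}

\emph{Proof of part (a).} Introduce one binary site per set. Include the all-zero configuration with frequency $1$ and, for each element, the indicator of the sets that contain it with frequency $2$, keeping one copy of identical indicators. Then $\Omega\leq u+1$, and $S_{map}(A)=0$ exactly when $A$ is a cover. Running the supposed algorithm for every $N$ would give a cover within a factor $(1-\delta)\ln(u+1)$ of the smallest one, contradicting (i).

\emph{Part (b): walks in the graph.} Fix
\begin{equation}
t=\lceil180/\delta\rceil,\qquad q=\lfloor2^{-t-1}/\epsilon\rfloor,\qquad\gamma=q^{-6},\qquad\theta_0=2^{-t}/q.
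\end{equation}
For small $\epsilon$ the integer $q$ is large, $\epsilon\leq\theta_0/2$, and $1/\epsilon\leq2^{t+2}q$. Let the graph have $V$ vertices and $m\geq V$ walks of $t$ steps; $m$ is polynomial in the size of the graph. Let $\theta(T)$ be the fraction of these walks that lie entirely in $T$.

The Blakley-Roy inequality \cite{blakley} states that $w^{\mathsf T}X^tw\geq(w^{\mathsf T}Xw)^t$ for a symmetric matrix $X$ and a unit vector $w$, both with non-negative entries. Apply it to the transition matrix of the random walk restricted to $T_0$, with $w$ constant. In the satisfiable case this gives
\begin{equation}\label{eq:yeswalk}
\theta(T_0)\geq\theta_0.
\end{equation}

In the unsatisfiable case we claim that, for large $q$,
\begin{equation}\label{eq:nowalk}
\nu(T)\leq q^{-\delta/2}\quad\Longrightarrow\quad\theta(T)\leq\theta_0/4.
\end{equation}
By Eq.~\ref{eq:no}, every $T'\subseteq T$ has $Q(T')\leq\lambda\nu(T')+\gamma$ with $\lambda=q^{-\delta/30}$. Let $f_i(v)$ be the probability that a walk of $i$ steps from $v$ lies in $T$, and let $a_i=\E f_i(v)^2\leq1$ for a uniform vertex $v$. If $v'$ is a random neighbour of $v$,
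\begin{equation}
\E\min\{f_i(v),f_i(v')\}^2=\int_0^1Q(\{f_i^2>z\})\,dz\leq\lambda a_i+\gamma,
\end{equation}
while the mean of the squared maximum is at most $2a_i$. Using $f_{i+1}\leq f_i$, and then the Cauchy-Schwarz inequality on the product of minimum and maximum,
\begin{equation}
a_{i+1}=\E f_{i+1}(v)f_i(v')\leq\E f_i(v)f_i(v')\leq\sqrt{2\lambda}\,a_i+\sqrt{2\gamma}.
\end{equation}
Once $2\lambda\leq1$, iteration gives $\theta(T)^2\leq a_t\leq(2^{t/2}+\sqrt2\,t)\,q^{-3}$. Since $t$ is fixed and $\theta_0=2^{-t}/q$, Eq.~\ref{eq:nowalk} follows.

\emph{Part (b): the dataset.} We may assume that $q$ divides $V$, since otherwise the formula is unsatisfiable. Apply (ii) to the same formula, padded so that $u\geq m$ and $u$ is large in terms of $\epsilon$ and $\delta$. Introduce a binary site $(v,j)$ for each vertex $v$ and each set $j$, and one address site whose values are the $m$ walks. For each walk we include the following configurations, all with that walk as their address.
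\begin{itemize}
\item One \emph{light} configuration, of frequency $1$, in which all binary sites are $0$.
\item For each vertex $v$ on the walk and each element $e$, a group of $u^3$ \emph{heavy} configurations of frequency $2$. Each has value $1$ on the sites $(v,j)$ such that set $j$ contains $e$, and on one further binary site that is private to it. All its other binary sites are $0$.
\end{itemize}
The dataset has polynomial size, and $\Omega\leq m[1+(t+1)u^4]\leq u^6$. We set $N=\tau V/q+1\leq2\tau V/q$.

If the address is retained, each label contains at most one light configuration, and labels without one contribute nothing to $S_{map}$. A label with one light and $r$ heavy configurations has $\kappa=(1+2r)/(1+r)$, and its contribution to $LS_{map}$ is
\begin{equation}
\chi(r)=(1+2r)\ln\left(1+\frac{1}{1+2r}\right)-\ln2.
\end{equation}
This function increases from $\chi(0)=0$ to $\chi_\infty=1-\ln2$. Suppose now that the algorithm excluded in part (b) exists, and let $A$ be its output.

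\emph{Satisfiable case.} Retain the address and, for each $v\in T_0$, the sites $(v,j)$ of a cover of size at most $\tau$. These are at most $N$ sites, and they isolate the light configuration of every walk inside $T_0$. By Eq.~\ref{eq:yeswalk} and $\epsilon\leq\theta_0/2$,
\begin{equation}\label{eq:yes}
LS_{map}(A)\leq(1+\epsilon)(1-\theta_0)\,m\chi_\infty\leq(1-\theta_0/2)\,m\chi_\infty.
\end{equation}

\emph{Unsatisfiable case.} The size of the output obeys
\begin{equation}
|A|\leq\epsilon^{\delta-1}N\ln\Omega\leq12\cdot2^{t+2}q^{-\delta}\,\tau V\ln u\leq u^3/2,
\end{equation}
where the last step holds for large $u$ because $\tau,V\leq u$. Let $T$ be the set of vertices $v$ for which $\{j:(v,j)\in A\}$ is a cover. Each of them takes more than $c_0\tau\ln u$ sites, so $\nu(T)\leq12\cdot2^{t+2}q^{-\delta}/c_0\leq q^{-\delta/2}$ for large $q$.

By Eq.~\ref{eq:nowalk}, a fraction at least $1-\theta_0/4$ of the walks visits a vertex $v\notin T$, at which some element $e$ is uncovered. In the corresponding group, at least $u^3/2$ heavy configurations have their private site outside $A$, and they share the label of the light configuration of the walk. Adding the address to $A$ cannot increase the mapping entropy, hence
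\begin{equation}\label{eq:nocost}
LS_{map}(A)\geq(1-\theta_0/4)\,m\,\chi(u^3/2)\geq(1-\theta_0/3)\,m\chi_\infty
\end{equation}
for large $u$.

Equations \ref{eq:yes} and \ref{eq:nocost} show that evaluating $LS_{map}(A)/m$ to a fixed precision would decide satisfiability in polynomial time. This proves Result \ref{res:hard}.

\section{Data availability}

This work is analytical, and no data were generated.

\end{document}
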